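\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
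\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

\begin{document}

\title[A characterization of global higher integrability]{A geometric characterization of global higher integrability in noncylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic systems with $p$-growth, $p>\max\{1,\frac{2n}{n+2}\}$, modeled on
$$\partial_tu-\Div\big(|Du|^{p-2}Du\big)=\Div\big(|F|^{p-2}F\big),$$
with zero boundary values in a bounded open set $E\subset\R^{n+1}$ whose complement is uniformly thick. For example, the time slices may be uniformly Lipschitz domains that depend on time in an arbitrary way. We prove that a global $L^q$ estimate for $Du$ holds for some $q>p$ if and only if backward paraboloids in $E$ rarely touch the complement close to, but not at, their vertex. The condition allows jumps and certain Cantor staircase motions, while it excludes some motions that are more regular. The characterization is new also for the heat equation.
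\end{abstract}

\maketitle

\section{Introduction}

Let $n,N\in\mathbb N$, $T>0$ and $\max\{1,\frac{2n}{n+2}\}<p<\infty$. Let $E\subset\R^n\times(0,T)$ be a bounded open set with time slices $E^t=\{x:(x,t)\in E\}$. We write $K=\R^{n+1}\setminus E$ and $K^t=\R^n\setminus E^t$. We are interested in solutions $u\colon E\to\R^N$ of
\begin{equation}\label{eq:pde}
\partial_tu-\Div\A(x,t,u,Du)=\Div\big(|F|^{p-2}F\big)\quad\text{in }E
\end{equation}
with zero lateral and initial values. The model case is $\A=|Du|^{p-2}Du$, and the precise setting is given in Section~\ref{sec:setting}. The existence theory in such noncylindrical domains goes back to Lions \cite{Lions57}. We refer to \cite{BHL} for linear equations, to \cite{CNO} for domains that may jump in time, and to \cite{BDSS,SSSS} for a variational approach.

The energy estimate controls $Du$ in $L^p(E)$. Our aim is to determine the domains in which it improves to an estimate in $L^q(E)$ for some $q>p$.

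For elliptic systems, local higher integrability was proved by Meyers \& Elcrat \cite{ME}. Kilpel\"ainen \& Koskela \cite{KK} obtained the global result in domains with uniformly $p$-fat complement, using a theorem of Lewis \cite{Lewis}. The local parabolic theory is due to Giaquinta \& Struwe \cite{GS} for $p=2$, and to Kinnunen \& Lewis \cite{KL} for $p>\frac{2n}{n+2}$. It was extended up to the boundary of cylinders with uniformly $p$-fat complement in \cite{P1,P2,BP}. For linear equations in time dependent Reifenberg flat domains, see Byun \& Wang \cite{BW}.

The closest earlier result is that of Moring, Sch\"atzler \& Scheven \cite{MSS}. They prove global higher integrability for $p>\frac{2(n+1)}{n+2}$ under three assumptions. The sets $K^t$ are uniformly $p$-fat, the growth of $E^t$ is controlled by a Sobolev function of $t$, and $t\mapsto K^t$ is H\"older continuous with an exponent larger than
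$$
\beta_*:=\max\Big\{\tfrac12,\tfrac{2}{p(n+2)-2n}\Big\}.
$$
They ask for the optimal condition on the time dependence of $E$, and whether their lower bound on $p$ is optimal.

A travelling wave indicates what kind of answer to expect. If the boundary advances with large speed $V$ into a region where $u\approx1$, it carries a layer in which $|Du|\approx V^{1/(p-1)}$. Sweeping out a unit volume then contributes about $V^{(q-p)/(p-1)}$ to $\iint|Du|^q$. If the domain jumps instead, the solution is cut off, and no gradient is produced in the region that is removed. Thus fast motion is harmful, but infinitely fast motion is not. An optimal condition has to tell the two apart.

We do this by means of paraboloids. For an amplitude $k>0$, a radius $\rho>0$ and $z=(x,t)$, let
\begin{align*}
Q_{k,\rho}(z)&=B_\rho(x)\times\big(t-k^{2-p}\rho^p,\,t+k^{2-p}\rho^p\big),\\
P_{k,\rho}(z)&=\big\{(y,s):|y-x|^p<k^{p-2}(t-s)<\rho^p\big\}.
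\end{align*}
For $\kappa>0$, the set $\cV_{k,\rho}(\kappa)$ of \emph{near misses} consists of all $z=(x,t)$ such that
$$
P_{k,\rho}(z)\subset E\quad\text{and}\quad\big(y,\,t-k^{2-p}|y-x|^p\big)\in K\ \text{ for some $y$ with }0<|y-x|\le\kappa\rho .
$$
This set is $\sigma$-compact. We call $(k,\rho)$ \emph{admissible} if $\rho\le\min\{k,k^{-2/n}\}$, and we write $\pi(x,t)=x$.

\begin{definition}\label{def:contact}
The set $E$ satisfies the \emph{contact condition} if there are $M\ge1$ and $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:contact}
\big|\pi\big(\cV_{k,\rho}(\kappa)\cap Q_{k,\rho}(z_o)\big)\big|\le M\kappa^\gamma\rho^n
\end{equation}
for all admissible $(k,\rho)$, all $z_o\in\R^{n+1}$ and all $\kappa\in(0,1)$.
\end{definition}

Imagine sliding a paraboloid forward in time until it touches $K$. A slowly moving boundary touches it far from the vertex, and a jump touches it exactly at the vertex. Condition \eqref{eq:contact} says that all other outcomes are rare. For $p=2$ the amplitude plays no role.

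Our standing assumption is that $E$ is \emph{thick}, see Definition~\ref{def:thick}. This holds for every time dependence if the slices satisfy a uniform exterior corkscrew condition. It also holds for monotone domains with uniformly $p$-fat complements, and for the domains of \cite{MSS}. The main result is the following.

\begin{theorem}\label{thm:main}
Let $p>\max\{1,\frac{2n}{n+2}\}$ and let $E$ be thick. Then the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $E$ satisfies the contact condition.
\item For all $N$, all structure constants $C_o,C_1$ in \eqref{eq:structure} and all $\cE>0$ there are $q_o>p$ and $c\ge 1$ such that every weak solution of \eqref{eq:pde} with $\iint_E|F|^p\dd z\le\cE$ satisfies
\begin{equation}\label{eq:main}
\iint_E|Du|^q\dd z\le c\iint_E|F|^q+|F|^p\dd z
\end{equation}
for every $q\in[p,q_o]$.
\item There are $q>p$ and $c\ge1$ such that \eqref{eq:main} holds for all weak solutions of the scalar model equation with $F\in L^\infty(E,\R^n)$ and $\iint_E|F|^p\dd z\le1$.
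\end{enumerate}
\end{theorem}

For $p=2$, the contact condition is also equivalent to the qualitative statement that $F\in L^q$ implies $Du\in L^q$ for some $q>2$, see Remark~\ref{rem:linear}. Nonzero boundary values are discussed in Remark~\ref{rem:data}. In contrast to \cite{MSS}, we work with the estimate on all of $E$ and do not localize it. The next result illustrates the criterion.

\begin{corollary}\label{cor:examples}
Let $p>\max\{1,\frac{2n}{n+2}\}$.
\begin{enumerate}[\upshape(i)]
\item Suppose that the sets $K^t$ are uniformly $p$-fat and that $\dist(x,K^s)\le M_o(t-s)^{\beta_*}$ whenever $0<s<t<T$ and $x\in K^t$. Then {\upshape(b)} holds.
\item Let $E^t=B_{\mathsf R(t)}(0)$, where $\mathsf R\colon(0,T)\to[1,2]$ is nonincreasing, absolutely continuous, and constant near $t=0$. Then {\upshape(b)} holds if and only if $\mathsf R\in C^{0,\beta_*}$.
\item Let $T=3$ and $E^t=B_{2-\mathsf c(t-1)}(0)$, where $\mathsf c\colon\R\to[0,1]$ is the Cantor function of the symmetric Cantor set in $[0,1]$ of dimension $d<\frac1p$. Then {\upshape(b)} holds.
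\end{enumerate}
\end{corollary}

Part (i) does not restrict the growth of the domain at all. For $p<\frac{2(n+1)}{n+2}$ we have $\beta_*>1$, so by (ii) the estimate (b) fails for every smoothly shrinking ball. In this sense the threshold for $p$ in \cite{MSS} is optimal, except that the endpoint is allowed. In (iii) the H\"older exponent $d$ can be arbitrarily small. Together with (ii), this shows that (b) cannot be characterized by a modulus of continuity in time.

We use the stopping time argument of \cite{KL}, but the usual reverse H\"older inequality is not available. In a cylinder that is reached by a jump, $|u|$ is not controlled by $Du$, and a tiny imperfection of the jump may carry all of the gradient energy. We replace the reverse H\"older inequality by an alternative, Proposition~\ref{prop:alternative}: where it fails, the cylinder contains many near misses. The proof compares $u$ with a constant multiple of a sawtooth cutoff function, and balances the jump of the cutoff against the energy that the solution loses at the boundary. The contact condition then shows that near misses cost only a small fraction of the energy at lower levels. For the converse, the same sawtooth functions serve as subsolutions, and the power in \eqref{eq:contact} comes from an induction on scales. Sliding paraboloids are borrowed from the Aleksandrov--Bakelman--Pucci method as used in \cite{Savin}, and sawtooth regions from the theory of nontangential limits \cite{Stein}.

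Section~\ref{sec:prelim} contains the setting and auxiliary results, and Section~\ref{sec:energy} the energy estimates. The alternative is proved in Section~\ref{sec:alternative}, Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and Corollary~\ref{cor:examples} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}\label{sec:setting}

\begin{definition}\label{def:thick}
The set $E$ is \emph{thick} with constant $\alpha>0$ if the following two conditions hold for every $z=(x,t)\in K$.
\begin{enumerate}[(T1)]
\item (Uniform $p$-fatness.) For all $\rho>0$,
$$\ca_p\big(K^t\cap\overline B_\rho(x),B_{2\rho}(x)\big)\ge\alpha\ca_p\big(\overline B_\rho(x),B_{2\rho}(x)\big).$$
\item If $(k,\rho)$ is admissible and $Q_{k,\rho}(z)=B\times I$, then either $K^s\cap B$ contains a ball of radius $\alpha\rho$ for some $s\in I$, or
$|\{s\in I:K^s\cap B\ne\varnothing\}|\ge\alpha|I|$.
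\end{enumerate}
\end{definition}

Condition (T2) excludes obstacles that solutions cannot see, such as a null set in a single time slice. If every ball $B_\rho(x)$ with $x\in K^t$ contains a ball of radius $\alpha\rho$ in $K^t$, then $E$ is thick, with the first case of (T2). If $E^t$ is monotone on $(0,T)$, then the second case of (T2) holds with $\alpha=\frac12$.

\begin{remark}\label{rem:parameters}
More generally, we call $(k,\rho)$ admissible for the parameters $\Lambda,\cE>0$ if
$$k/\rho\ge\Lambda\quad\text{and}\quad k^2\rho^n\le\cE.$$
The introduction uses $\Lambda=\cE=1$. This choice affects only the constants $\alpha$ and $M$. Indeed, given two choices, there is $\delta\in(0,1)$ such that $(k,\delta\rho)$ is admissible for the first whenever $(k,\rho)$ is admissible for the second. Moreover $\cV_{k,\rho}(\kappa)\subset\cV_{k,\delta\rho}(\kappa/\delta)$, and $Q_{k,\rho}$ is covered by $c(\delta)$ translates of $Q_{k,\delta\rho}$. From now on, admissibility refers to general parameters $\Lambda,\cE$.
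\end{remark}

The vector field $\A$ is a Carath\'eodory function with
\begin{equation}\label{eq:structure}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},
\end{equation}
and $F\in L^p(E,\R^{Nn})$. We set
$$\ba=\A(x,t,u,Du)+|F|^{p-2}F,\qquad G=|Du|+|F|,$$
and extend $u,F,\ba,G$ by zero outside $E$. For some $C_2=C_2(p,C_o,C_1)$ we then have
\begin{equation}\label{eq:flux}
\ba\cdot Du\ge C_2^{-1}G^p-C_2|F|^p,\qquad|\ba|\le C_2G^{p-1}.
\end{equation}

\begin{definition}\label{def:solution}
A map $u\in L^\infty(\R;L^2(\R^n,\R^N))\cap L^p(\R;W^{1,p}(\R^n,\R^N))$ is a \emph{weak solution} of \eqref{eq:pde} if
\begin{enumerate}[(S1)]
\item $u(t)\in W^{1,p}_0(E^t,\R^N)$ for a.e.\ $t$, and $\partial_tu=\Div\ba$ in $\mathcal D'(E)$;
\item the local energy inequality holds, that is,
$$\nu:=\Div(u\cdot\ba)-\ba\cdot Du-\partial_t\tfrac12|u|^2\ge0\quad\text{in }\mathcal D'(\R^{n+1});$$
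\item whenever a ball $B$ is contained in $K^s$, we have $\int_{\frac12B}|u(t)|^2\dd x\to0$ as $t\downarrow s$ outside a null set.
\end{enumerate}
\end{definition}

The measure $\nu$ records the energy lost at the boundary. Condition (S3) contains the initial condition, and says that the solution starts from zero in newly created regions. In the setting of \cite{MSS}, the energy inequality follows from an integration by parts formula. For arbitrary motions it has to be part of the definition. Lemma~\ref{lem:existence} shows that such solutions exist in every $E$. By (S2) and \eqref{eq:flux},
\begin{equation}\label{eq:energy}
\esssup_t\int_{\R^n}|u(t)|^2\dd x+\iint G^p\dd z+\nu(\R^{n+1})\le c\iint|F|^p\dd z .
\end{equation}

\begin{remark}\label{rem:data}
The proof of (a)$\Rightarrow$(b) uses only (S1)--(S3) and \eqref{eq:flux}. Hence it applies to $u-g$, where $g$ represents the lateral and initial values, $Dg\in L^q$, and $\partial_tg=\Div(|\tilde F|^{p-2}\tilde F)$ with $\tilde F\in L^q$. One replaces $|F|$ by $|F|+|Dg|+|\tilde F|$.
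\end{remark}

\subsection{Further notation}
By the \emph{data} we mean $n,N,p,C_o,C_1,\alpha$. Constants $c$ depend only on the data unless stated otherwise. Integrals without a domain extend over the whole space, $\fint$ denotes a mean value, and we often omit the differentials. We put
$$\omega=\tfrac{p(n+2)-2n}{2}>0,\qquad\varsigma=\min\big\{\tfrac1p,\tfrac1{p'}\big\},\qquad W_R=B_R(0)\times(-R,R).$$
The usual intrinsic cylinders are
$$Q^{(\lambda)}_\rho(z)=Q_{\lambda\rho,\rho}(z)=B_\rho(x)\times(t-\lambda^{2-p}\rho^2,t+\lambda^{2-p}\rho^2).$$
For fixed $k$ the sets $Q_{k,\rho}(z)$ are the balls of a metric on $\R^{n+1}$, and so are the sets $Q^{(\lambda)}_\rho(z)$ for fixed $\lambda$. Hence Vitali's covering lemma and the weak type maximal inequality apply to both families.

To \emph{rescale by $(k,\rho)$ at $z_o$} means to pass to
$$\tilde u(x,t)=k^{-1}u\big(x_o+\rho x,\,t_o+k^{2-p}\rho^pt\big),$$
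and to multiply $F$ by $\rho/k$. This preserves the structure conditions and the model equation. It divides the measures $G^p\dd z$, $|F|^p\dd z$ and $\nu$ by $k^2\rho^n$. It sends a pair $(k',\rho')$ to $(k'/k,\rho'/\rho)$, and the parameters $(\Lambda,\cE)$ to $(\Lambda\rho/k,\cE/(k^2\rho^n))$. The constants $\alpha,M,\gamma$ do not change.

With $b=2^{p+2}$ we define a cylinder inside $P_{k,R}(z)$ and a normalized energy by
\begin{align*}
Z_{k,R}(z)&=B_{R/256}(x)\times\big(t-\tfrac12k^{2-p}R^p,\,t-\tfrac14k^{2-p}R^p\big),\\
e_{k,R}(z)&=\frac1{k^2R^n}\iint_{Q_{k,bR}(z)}G^p\dd z'.
\end{align*}
Finally, we fix $\zeta\in C_0^\infty(B_1)$ with $\zeta\ge0$, $\int\zeta=1$ and $\zeta>0$ on $\overline B_{1/2}$, and we set $\zeta_r=r^{-n}\zeta(\cdot/r)$. If $B_r(x)\times(t',t'')\subset E$, then for a.e.\ such $t',t''$ the system gives
\begin{equation}\label{eq:drift}
\Big|\int\big(u(y,t'')-u(y,t')\big)\zeta_r(y-x)\dd y\Big|\le\frac c{r^{n+1}}\iint_{B_r(x)\times(t',t'')}G^{p-1}.
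\end{equation}

\subsection{Auxiliary results}
We use the embedding $L^\infty L^2\cap L^pW^{1,p}\subset L^{p(n+2)/n}$ from \cite[Chapter I.3]{DB}. Note that $p(n+2)/n>\max\{2,p\}$. The next lemma combines the theorem of Lewis \cite{Lewis} with Maz'ya's inequality; see \cite[Theorems 5.47 and 7.21]{KLV} or \cite[Lemma 4.2]{MSS}.

\begin{lemma}\label{lem:poincare}
Assume {\upshape(T1)}. There is $\vartheta=\vartheta(n,p,\alpha)$ with $\max\{1,\frac{2n}{n+2}\}<\vartheta<p$ such that
$\int_{B_1(y)}|w|^\vartheta\le c\int_{B_1(y)}|Dw|^\vartheta$ for all $y\in K^t$ and $w\in W^{1,p}_0(E^t,\R^N)$.
\end{lemma}

\begin{lemma}\label{lem:existence}
Let $\A=\A(x,t,\xi)$ be strictly monotone in $\xi$. Then \eqref{eq:pde} has a weak solution $u$, which for $N=1$ has the following property. If $w$ is a Lipschitz function on $\R^n\times(-\infty,t_*)$ that is a weak subsolution in $E\cap\{t<t_*\}$, and if $\{w>0\}\Subset E$, then $u\ge w$ a.e.\ in $E\cap\{t<t_*\}$.
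\end{lemma}

\begin{proof}
Let $E_j$ be the union of the closed dyadic cubes of side $2^{-j}$ that lie in $E$. On each dyadic time interval, $E_j$ is a cylinder. We solve the Cauchy--Dirichlet problems in the interiors of these cylinders successively \cite{Lions69}, extend by zero, and use the restriction of the previous final value as the next initial value. The resulting map $u_j$ satisfies (S2), because $|u_j|$ can only drop at the transition times. Thus \eqref{eq:energy} holds uniformly in $j$.

By the Aubin--Lions lemma, a subsequence converges in $L^1_{\rm loc}(E)$ to some $u$. By the embedding above, it converges in $L^{\max\{2,p\}}(\R^{n+1})$. We test the difference of the systems for $u_j$ and $u_l$ with a cutoff function times $u_j-u_l$. Strict monotonicity then shows that $Du_j\to Du$ in measure. This gives (S1), and (S2) follows from Fatou's lemma.

If $B\subset K^s$, then $u_j$ vanishes on $\overline B$ for times near $s$. Hence (S2) yields
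$$\int_{\frac12B}|u_j(t)|^2\le c(B)\iint_{B\times(s,t)}|u_j||\ba_j|+|F|^p.$$
The functions $|u_j||\ba_j|$ are bounded in $L^r$ for some $r>1$, so (S3) follows.

Finally, for large $j$ the set $\{w>0\}$ is compactly contained in the interior of $E_j$. The comparison principle in each of the cylinders gives $u_j\ge w$.
\end{proof}

The following sawtooth functions are used in both directions of the proof.

\begin{lemma}\label{lem:saw}
Let $\cC\subset\R^n$ be compact and nonempty, let $a>0$, and let $f\colon\cC\to\R$ satisfy $|f(x)-f(y)|\le a|x-y|^p$. With $d=\dist(\cdot,\cC)$ and $h>0$, define
$$
\tilde f(x)=\max_{y\in\cC}\big(f(y)-2^{p+1}a|x-y|^p\big),\qquad
\phi_h(x,t)=\min\bigg\{1,\frac{(\tilde f(x)-h-t)_+}{a\,d(x)^p+h}\bigg\}.
$$
Then $\tilde f=f$ on $\cC$. The function $\phi_h$ is locally Lipschitz and nonincreasing in $t$. It equals $1$ for $t\le\tilde f-2h-ad^p$ and $0$ for $t\ge\tilde f-h$. For $q\ge1$ and a.e.\ $x$,
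\begin{equation}\label{eq:saw}
\int_\R|D\phi_h(x,t)|^q\dd t\le c(p,q)\,(ad^{p-1})^q(ad^p+h)^{1-q}.
\end{equation}
For $q=p$, the right-hand side is at most $c\,a\chi_{\R^n\setminus\cC}$.
\end{lemma}

\begin{proof}
Only \eqref{eq:saw} needs an argument. Let $y$ realize the maximum at $x$, and let $y'\in\cC$ be nearest to $x$. Since $|y-y'|\le2|x-y|$, we have
$$2^{p+1}a\big(|x-y|^p-d^p\big)\le f(y)-f(y')\le2^pa|x-y|^p.$$
Thus $|x-y|^p\le2d^p$, and therefore $|D\tilde f|\le c\,ad^{p-1}$ a.e. Consequently $|D\phi_h|\le c\,ad^{p-1}/(ad^p+h)$ on a time interval of length $ad^p+h$, and $D\phi_h=0$ elsewhere.
\end{proof}

\section{Energy estimates near the boundary}\label{sec:energy}

In this section $E$ is thick and $u$ is a weak solution. We begin with an abstract statement on the propagation of smallness.

\begin{lemma}\label{lem:small}
Let $A\ge1$, let $B$ be a ball of radius $r$, and let $I=(t_1,t_2)$ with $|I|\le A$. Suppose that $v\in L^p(I;W^{1,p}(2B))$, $S\in L^\infty(I;L^1(2B))$, a function $g$, a vector field $\bb$ and a measure $\mathfrak f\ge0$ satisfy
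$$
\partial_tS+A^{-1}g^p\le\Div\bb+\mathfrak f\quad\text{in }\mathcal D'(2B\times I),
$$
$$
S\ge\tfrac12|v|^2,\qquad|Dv|\le g,\qquad|\bb|\le A|v|g^{p-1},\qquad\iint_{2B\times I}g^p\le A .
$$
For each $\eps>0$ there is $\delta=\delta(n,N,p,r,A,\eps)>0$ such that
$$
\essliminf_{t\downarrow t_1}\int_{2B}S(t)+\iint_{2B\times I}g+\mathfrak f(2B\times I)\le\delta
$$
implies $\esssup_{t\in I}\int_BS(t)+\iint_{B\times I}g^p\le\eps$.
\end{lemma}

\begin{proof}
Here $c$ may depend on $r$ and $A$, and $\delta\le1$. For $\xi\in C_0^\infty(2B,[0,1])$ we have
\begin{equation}\label{eq:small}
\esssup_{I}\int S\xi+\iint_{2B\times I} g^p\xi\le c\delta+c\iint_{2B\times I}|v|g^{p-1}|D\xi| .
\end{equation}
First let $\xi=1$ on $\frac32B$. Put $\Sigma=\esssup_I\int S\xi$ and $\bar v(t)=\int v(t)\xi/\int\xi$, so that $|\bar v|\le c\Sigma^{1/2}$. We split $|v|\le|v-\bar v|+|\bar v|$ and use Poincar\'e's inequality. This gives $\Sigma\le c+c\Sigma^{1/2}$, and hence $\Sigma\le c$.

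It follows that $v-\bar v$ is bounded in $L^{p(n+2)/n}(\frac32B\times I)$. Its $L^1$ norm is at most $c\delta$. By interpolation, both $\|v-\bar v\|_{L^p(\frac32B\times I)}$ and $\iint|\bar v|g^{p-1}$ are bounded by $c$ times a positive power of $\delta$. Now we apply \eqref{eq:small} with $\xi\in C_0^\infty(\frac32B)$ equal to $1$ on $B$.
\end{proof}

By (S2) and \eqref{eq:flux}, the lemma applies to
\begin{equation}\label{eq:standard}
v=u,\quad S=\tfrac12|u|^2,\quad g=G,\quad\bb=u\cdot\ba,\quad\mathfrak f=C_2|F|^p .
\end{equation}

Starting times are chosen as follows. Suppose that $B$ is a fixed ball, $|J|\ge m>0$, $\iint_{B\times J}G^p\le A$ and $\iint_{B\times J}G\le\delta$. By Chebyshev's inequality there is $t_1\in J$ with $\int_BG^p(t_1)\le3A/m$ and $\int_BG(t_1)\le3\delta/m$. We may assume that $t_1$ is a Lebesgue point of $u\colon\R\to L^2$ and that $u(t_1)\in W_0^{1,p}(E^{t_1})$. Let $U$ be the mean of $u(t_1)$ over $B$. Interpolation and the Sobolev--Poincar\'e inequality give
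\begin{equation}\label{eq:good}
\|Du(t_1)\|_{L^\vartheta(B)}+\|u(t_1)-U\|_{L^2(B)}=o(1)\quad\text{as }\delta\to0,
\end{equation}
with a rate that depends only on the data, $A$, $m$ and the radius of $B$. We call $t_1$ a \emph{good time}.

\begin{lemma}\label{lem:extinction}
For $R,A\ge1$, $\sigma\in(0,1]$ and $\eps>0$ there is $\delta>0$, depending on these numbers and the data, with the following property. Suppose that $(1,1)$ is admissible, that $(x_o,t_o)\in K\cap\overline W_R$, and that
$$\iint_{W_{4R}}G^p\le A,\qquad\iint_{W_{4R}}G+|F|^p\le\delta.$$
Then
$$
\esssup_{t_o+\sigma<t<4R}\int_{B_{2R}}|u(t)|^2+\iint_{B_{2R}\times(t_o+\sigma,4R)}G^p\le\eps .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} and \eqref{eq:standard}, it suffices to find a good time $t_1\in(t_o-\sigma,t_o+\sigma)$ for the ball $B_{4R}$ with $U=o(1)$. We apply (T2) to $Q_{1,r}(x_o,t_o)=B\times I$, where $r^p=\sigma/2$.

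In the second case of (T2), we choose a good time $t_1\in I$ for which there is a point $y\in K^{t_1}\cap B$. Lemma~\ref{lem:poincare} and \eqref{eq:good} show that both $u(t_1)$ and $u(t_1)-U$ are $o(1)$ in $L^1(B_1(y))$. Hence $U=o(1)$.

In the first case, $K^s\cap B$ contains a ball $B'$ of radius $\alpha r$ for some $s\in I$. By (S3) and Lemma~\ref{lem:small} on $\frac14B'$, we have $\int_{\frac14B'}|u(t)|^2=o(1)$ for a.e.\ $t\in(s,t_o+\sigma)$. We choose a good time among these $t$ in $(t_o+\frac\sigma2,t_o+\sigma)$. Again $U=o(1)$.
\end{proof}

If the gradient is small, then whatever energy was present before the boundary arrived must be recorded by $\nu$.

\begin{lemma}\label{lem:loss}
For $\eps\in(0,1)$ there is $\delta>0$, depending on $\eps$ and the data, such that the following holds. If $(1,1)$ is admissible, $K\cap\overline W_1\neq\varnothing$ and $\iint_{W_4}G^p\le\delta$, then
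$$
\esssup_{|t|<4}\int\tfrac12|u(t)|^2\zeta\dd x\le(1+\eps)\int_{W_4}\zeta\dd\nu+\eps .
$$
\end{lemma}

\begin{proof}
Call the left-hand side $\Sigma$. By Lemma~\ref{lem:extinction}, $\int_{B_2}|u(t)|^2=o(1)$ for a.e.\ $t\in(2,4)$ as $\delta\to0$. We multiply the identity that defines $\nu$ by $\zeta$, and integrate from an arbitrary time up to such a $t$. Estimating the flux term as in Lemma~\ref{lem:small}, we get
$$\Sigma\le o(1)+\int_{W_4}\zeta\dd\nu+c\delta+c\,\delta^{1/p'}\Sigma^{1/2}.$$
Young's inequality gives the claim.
\end{proof}

In the next lemma it is essential that the constant on the right-hand side is exactly $1$.

\begin{lemma}\label{lem:jump}
Let $\cC\subset\R^n$ be compact, and let $f\colon\cC\to\R$ be continuous with graph $\Gamma\subset K$. Let $\Theta$ be a bounded Lipschitz function with $0\le\Theta(w)\le\frac12|w|^2$. Then for every nonnegative $\psi\in C_0(\R^{n+1})$,
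$$
\limsup_{h\downarrow0}\int_\cC\frac1h\int_{f(x)-2h}^{f(x)-h}\psi\,\Theta(u)\dd t\dd x\le\int\psi\dd\nu .
$$
\end{lemma}

\begin{proof}
Let $r^p=h$. The pair $(1,r)$ is admissible for small $h$. Set
$$W^x=B_{4r}(x)\times(f(x)-4h,f(x)+4h),\qquad\Gamma_h=\bigcup_{x\in\cC}W^x.$$
Then $|\Gamma_h|\to0$, because $\Gamma$ is a compact null set.

Let $\mathcal M$ be the spatial maximal operator. We have $|\Theta(u)-\Theta(u)*\check\zeta_r|\le c(\Theta)\,r\mathcal M(Du)$ a.e., where $\check\zeta_r(y)=\zeta_r(-y)$. By H\"older's inequality, replacing $\Theta(u)$ by $\Theta(u)*\check\zeta_r$ causes an error of at most a constant times
$$rh^{-1/p}\|\mathcal M(Du)\|_{L^p(\Gamma_h)}=\|\mathcal M(Du)\|_{L^p(\Gamma_h)}\to0.$$

Fix $\eps$, and take $\delta$ from Lemma~\ref{lem:loss}. By Fubini's theorem,
$$\int_\cC r^{-n}\iint_{W^x}G^p\dd z\dd x\le c\iint_{\Gamma_h}G^p\to0.$$
So the set of $x$ with $r^{-n}\iint_{W^x}G^p>\delta$ has measure $o(1)$. It contributes $o(1)$, since $\Theta$ is bounded. For all other $x$ we rescale by $(1,r)$ at $(x,f(x))$. Lemma~\ref{lem:loss} gives, for a.e.\ $t$ with $|t-f(x)|<4h$,
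$$(\Theta(u)*\check\zeta_r)(x,t)\le(1+\eps)\int_{W^x}\zeta_r(y-x)\dd\nu(y,s)+\eps .$$
We multiply by $\psi$, whose oscillation on $W^x$ tends to zero uniformly, and integrate. As $\int\zeta_r(y-x)\dd x=1$, the upper limit is at most $(1+\eps)\int\psi\dd\nu+\eps|\cC|\sup\psi$. Now let $\eps\to0$.
\end{proof}

The last lemma of this section lets us pass from one scale to the next along a paraboloid.

\begin{lemma}\label{lem:chain}
There is $\eps_1\in(0,1)$, depending on the data, with the following property. Let $(k,R)$ be admissible, $z=(x,t)$, and $e:=e_{k,R}(z)\le\eps_1$.
\begin{enumerate}[\upshape(i)]
\item If $K$ meets $\overline B_{2R}(x)\times[t-k^{2-p}(2R)^p,\,t-k^{2-p}R^p]$, then $\fint_{Z_{k,R}(z)}|u|\le\frac k4$.
\item If $P_{k,2R}(z)\subset E$, then
$$\fint_{Z_{k,R}(z)}\fint_{Z_{k,2R}(z)}|u(z')-u(z'')|\dd z'\dd z''\le c\,k\,e^\varsigma.$$
\end{enumerate}
\end{lemma}

\begin{proof}
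Rescale by $(k,R)$ at $z$. Part (i) is Lemma~\ref{lem:extinction} with radius $2^p$ and $\sigma=\frac12$. In (ii), both sets lie in $B_{1/128}\times(-2^{p-1},-\frac14)\subset P_{1,2}(0)$. By Poincar\'e's inequality and \eqref{eq:drift}, the left-hand side is at most $c(e^{1/p}+e^{1/p'})$.
\end{proof}

\section{A substitute for the reverse H\"older inequality}\label{sec:alternative}

In this section and in Sections \ref{sec:counting} and \ref{sec:level}, we assume that
\begin{equation}\label{eq:smallF}
c_*\iint|F|^p\le\cE .
\end{equation}
This assumption is invariant under rescaling. By \eqref{eq:energy}, we can choose $c_*=c_*(n,p,C_o,C_1)$ so large that
\begin{equation}\label{eq:auto}
k^2R^n\le\cE\quad\text{whenever}\quad\fint_{Z_{k,R}(z)}|u|\ge\frac k2\quad\text{or}\quad\fint_{Q_{k,R}(z)}G^p\ge\Big(\frac kR\Big)^p .
\end{equation}
The constants $k_o\in(0,1)$ and $c_o\ge1$ in the next definition depend only on the data. They are fixed in the proof of Proposition~\ref{prop:alternative}.

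\begin{definition}\label{def:defect}
Let $\lambda>0$ and $\sigma\in(0,\frac14)$. A pair $(k,z)$ is a \emph{$(\lambda,\sigma)$-defect} if there are $U\in\R^N$ with $k\le|U|<2k$ and a radius $0<R_o\le k/(k_o\lambda)$ such that
\begin{enumerate}[(D1)]
\item $\fint_{Z_{k,R_o}(z)}|u-U|\le\frac k8$;
\item $z\in\cV_{k,R_o}(\sigma)$;
\item $e_{k,R}(z)\le c_o(\lambda R/k)^{\min\{2,\omega\}}$ whenever $R_o\le R\le k/\lambda$.
\end{enumerate}
\end{definition}

The following proposition does not use the contact condition. We put $L=5\cdot12^p$.

\begin{proposition}\label{prop:alternative}
There is $m_o>0$, depending only on the data, and for each $\sigma\in(0,\frac14)$ there is $\eta\in(0,1)$, depending on the data and $\sigma$, such that the following holds. Let $\lambda\ge\Lambda/k_o$, and suppose that
\begin{equation}\label{eq:stop}
\fint_{Q^{(\lambda)}_\rho(z_o)}G^p=\lambda^p,\qquad\fint_{Q^{(\lambda)}_r(z_o)}G^p\le\lambda^p\quad\text{for all }r\ge\rho .
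\end{equation}
Then at least one of the following is true.
\begin{enumerate}[\upshape(A)]
\item $\displaystyle\fint_{Q^{(\lambda)}_{L\rho}(z_o)}\frac G\lambda+\frac{|F|^p}{\lambda^p}\ge\eta$.
\item There are $k\in2^{\Z}$ and a graph $\Gamma\subset Q^{(\lambda)}_{L\rho}(z_o)$ of a continuous function on a Borel set $\cN\subset\R^n$ such that $k^2|\cN|\ge m_o\lambda^2\rho^{n+2}$ and $(k,z)$ is a $(\lambda,\sigma)$-defect for every $z\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We rescale by $(\lambda\rho,\rho)$ at $z_o$. Then $\lambda=\rho=1$ and $\Lambda\le k_o$, and $(1,1)$ is admissible by \eqref{eq:auto}. Assume that (A) fails. We write $o(1)$ for quantities that tend to zero as $\eta\to0$, at a rate depending on the data and $\sigma$. The contradictions in Steps 1 and 3 are with the identity
\begin{equation}\label{eq:one}
\iint_{W_1}G^p=|W_1| .
\end{equation}

\emph{Step 1: The past is free.} If $K$ met $\overline B_8\times[-6,-2]$, then Lemma~\ref{lem:extinction} with radius $8$ and time lag $1$ would contradict \eqref{eq:one} for small $\eta$. So this set lies in $E$. Choose a good time $t_1\in(-6,-5)$ for $B_8$. Then
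$$\|u(t_1)-U\|_{L^2(B_8)}=o(1).$$
By Lemma~\ref{lem:small} and \eqref{eq:standard} on $B_1\times(t_1,1)$, there is $k_o\in(0,1)$, depending on the data, such that $|U|\le2k_o$ contradicts \eqref{eq:one} for small $\eta$. Hence $|U|>2k_o$. We choose $k$ with $k\le|U|<2k$ that is a power of $2$ in the original variables. Then $k\ge k_o$. Put $a=k^{2-p}$.

\emph{Step 2: The contact set.} Let $K_*$ be the union of $K\cap(\overline B_8\times[-2,2])$ and the lid $\overline B_8\times\{2\}$. For $x\in\overline B_4$ define the continuous function
$$f(x)=\min_{(y,s)\in K_*}\big(s+a|x-y|^p\big)\in[-2,2],$$
and set
$$\cC=\{x\in\overline B_4:(x,f(x))\in K_*\},\qquad\cN=\overline B_4\setminus\cC .$$
The set $\cC$ is compact, and $|f(x)-f(y)|\le a|x-y|^p$ on $\cC$. If $x\in\cN$, then $f(x)<2$, so every minimizer $(y,s)$ lies in $K$ and has $y\ne x$.

\emph{Step 3: We show that $k^2|\cN|\ge m_o$.} Suppose that $k^2|\cN|<m_o$, where $m_o$ is small in terms of the data. Then $\cC\ne\varnothing$, and on $B_2$ the distance $d=\dist(\cdot,\cC)$ satisfies $d^n\le c|\cN|$. Hence
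$$ad^p\le c\,m_o^{p/n}k^{-2\omega/n}\le(2^{p+1}+1)^{-1}\quad\text{on }B_2 .$$
Let $\phi_h$ be given by Lemma~\ref{lem:saw}, with $h<\frac14$. Then $\phi_h=1$ on $B_2\times(-\infty,-4)$. Every point $(x,s)\in K\cap(B_2\times(-6,2))$ lies in $K_*$, and so $s\ge\tilde f(x)$ by the definition of $f$. Thus $\phi_h$ vanishes near $K$ in the cylinder $\Omega:=B_2\times(t_1,1)$.

Choose $H\in C^2(\R)$ with $H(s)=s-\frac12$ for $s\le2$, such that $0\le H'\le1$ and $-(2C_2)^{-2}\le H''\le0$, and such that $H$ is constant for large $s$. We may assume $C_2\ge1$. Put
$$\Psi(w)=|U|^2H\big(U\cdot w/|U|^2\big).$$
Then
$$\Psi(w)\le U\cdot w-\tfrac12|U|^2\le\tfrac12|w|^2,\quad\Psi\le ck^2,\quad|D\Psi|\le2k,\quad|D^2\Psi|\le(2C_2)^{-2}.$$
Inside $E$, the usual argument with Steklov averages gives
$$\partial_t\Psi(u)=\Div(D\Psi(u)\cdot\ba)-D^2\Psi(u)[Du,\ba].$$
We multiply by $\phi_h$ and subtract the result from the identity in (S2). For $S_h=\frac12|u|^2-\phi_h\Psi(u)$ and $\bb_h=(u-\phi_hD\Psi(u))\cdot\ba$, we obtain in $\mathcal D'(\Omega)$
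\begin{align*}
\partial_tS_h&=\Div\bb_h-\ba\cdot Du+\phi_hD^2\Psi(u)[Du,\ba]\\
&\quad+(D\Psi(u)\cdot\ba)\cdot D\phi_h+|\partial_t\phi_h|\Psi(u)-\nu .
\end{align*}
By \eqref{eq:flux} and Young's inequality,
\begin{align*}
\partial_tS_h+\tfrac1{2C_2}G^p&\le\Div\bb_h+c|F|^p+ck^p|D\phi_h|^p+ck^2\chi_\cN|\partial_t\phi_h|\\
&\quad+\big[\chi_\cC|\partial_t\phi_h|\Psi_+(u)-\nu\big].
\end{align*}

For $x\in\cC$ we have $|\partial_t\phi_h|=h^{-1}\chi_{(f(x)-2h,f(x)-h)}$. Within $\Omega$, only the points with $f(x)\le\frac32$ contribute, and for these $(x,f(x))\in K$. By Lemma~\ref{lem:jump}, the upper limit of the bracket as $h\to0$ is nonpositive when tested with a nonnegative function.

Next, $\phi_h$ converges a.e.\ to a function $\phi$. For $x\in\cN$ this is given by the formula for $\phi_h$ with $h=0$, and for $x\in\cC$ it is $\chi_{\{t<f(x)\}}$. By \eqref{eq:saw} and dominated convergence, $D\phi_h\to D\phi$ in $L^p(\Omega)$, and $\chi_\cN|\partial_t\phi_h|$ converges in $L^1(\Omega)$ to a function $\mathfrak n$. Moreover,
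$$k^p\iint_\Omega|D\phi|^p+k^2\iint_\Omega\mathfrak n\le ck^2|\cN|\le c\,m_o .$$
Let $S$ and $\bb$ be the limits of $S_h$ and $\bb_h$, and put $v=u-\phi U$ and $g=G+2k|D\phi|$. We have shown that
$$\partial_tS+c^{-1}g^p\le\Div\bb+c\big(|F|^p+k^p|D\phi|^p+k^2\mathfrak n\big)\quad\text{in }\mathcal D'(\Omega).$$

We check the other hypotheses of Lemma~\ref{lem:small}. Clearly $|Dv|\le g$, and
$$S\ge\tfrac12|u|^2-\phi\big(U\cdot u-\tfrac12|U|^2\big)\ge\tfrac12|v|^2.$$
If $D\Psi(u)\ne U$, then $U\cdot u>2|U|^2$, and so $|v|\ge|U|\ge|U-D\Psi(u)|$. Therefore $|u-\phi D\Psi(u)|\le2|v|$ everywhere, and $|\bb|\le c|v|g^{p-1}$. For $t<-4$ we have $\phi=1$, and Taylor's formula for $H$ at $1$ gives $S\le|u-U|^2$. Finally, $\iint_\Omega g^p\le c$ and $\iint_\Omega g\le o(1)+c\,m_o^{1/p}$. For small $m_o$ and $\eta$, Lemma~\ref{lem:small} contradicts \eqref{eq:one}. This fixes $m_o$, independently of $\sigma$.

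\emph{Step 4: The points over $\cN$ are defects.} Let $x\in\cN$, $z=(x,f(x))$ and $R_o=\min\{1,a^{-1/p}\}$. Then $R_o\le k/k_o$. By Step 1 and the definition of $f$, we have $P_{k,R_o}(z)\subset E$. Put
$$X=k^2R_o^n=\min\{k^2,k^{2\omega/p}\}.$$
This quantity is bounded from below and tends to infinity with $k$.

Let $\sigma R_o\le R\le R_o$ and $Z=Z_{k,R}(z)$. The cylinder over the base of $Z$, from time $t_1$ to the top of $Z$, lies in $E$. Let $Y=B_{R_o}(x)\times(-6,2)$. Poincar\'e's inequality and \eqref{eq:drift} give
$$
\frac1k\fint_Z|u-U|\le c(\sigma)\bigg[\frac{\|u(t_1)-U\|_{L^2(B_8)}}{X^{1/2}}+\frac1{kR_o^{n+1}}\iint_YG^{p-1}+\frac{R_o}k\fint_ZG\bigg].
$$
By H\"older's inequality and \eqref{eq:stop}, the bracket is at most
$$c(\sigma)\big(X^{-1/2}+k^{-1}+X^{-1/p'}+X^{-1/p}\big),$$
which is small for large $k$. For $k$ in a bounded range, $a$ and $R_o$ are bounded from above and below, and the bracket is $o(1)$ because (A) fails. Hence, for small $\eta$ and all $k\ge k_o$,
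\begin{equation}\label{eq:anchor}
\fint_{Z_{k,R}(z)}|u-U|\le\frac k8\quad\text{for }\sigma R_o\le R\le R_o .
\end{equation}
This contains (D1). With \eqref{eq:auto}, it also shows that $(k,R_o)$ is admissible.

Let $(y,s)\in K$ be a minimizer for $f(x)$, and let $r=|x-y|>0$. Since $r\le12$ and $ar^p\le4$, we have $r\le12R_o$. Rescale once more, by $(k,R_o)$ at $z$. Then $(y,s)$ lies in $\overline W_{12^p}$, and $W_{4\cdot12^p}$ corresponds to a subset of $Q^{(1)}_L$. On this set the new functions satisfy $\iint G^p\le c/X\le c$ and $\iint|F|^p=o(1)$. Distinguishing between large and bounded $k$ as before, we also get $\iint G=o(1)$. If $r>\sigma R_o$, then Lemma~\ref{lem:extinction} with time lag $\sigma^p/2$ gives $\fint_{Z_{k,\sigma R_o}(z)}|u|=o(1)\,k$. This contradicts \eqref{eq:anchor}. So $r\le\sigma R_o$, which is (D2).

Finally, let $R_o\le R\le k$ and $\tilde r=\max\{R,(aR^p)^{1/2}\}\ge1$. Then $Q_{k,bR}(z)\subset Q^{(1)}_{c\tilde r}$, and \eqref{eq:stop} yields
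$$e_{k,R}(z)\le\frac{c\,\tilde r^{\,n+2}}{k^2R^n}=c\max\big\{(R/k)^2,(R/k)^\omega\big\}.$$
This is (D3). Thus (B) holds with the graph of $f$ over $\cN$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The implication (b)$\Rightarrow$(c) is trivial. By Remark~\ref{rem:parameters}, the implication (a)$\Rightarrow$(b) follows from the next theorem, which we prove in Sections \ref{sec:counting} and \ref{sec:level}.

\begin{theorem}\label{thm:quant}
Suppose that $E$ is thick and satisfies \eqref{eq:contact} for the parameters $\Lambda,\cE$. There are $\eps_o>0$ and $c\ge1$, depending only on the data, $M$ and $\gamma$, such that \eqref{eq:smallF} implies
$$\iint|Du|^{p+\eps}\le c\iint|F|^{p+\eps}+c\,\Lambda^\eps\iint|F|^p\quad\text{for all }\eps\in[0,\eps_o].$$
\end{theorem}

In the proof, constants may also depend on $\gamma$, but not on $\sigma$ or $\eta$ unless indicated. We write
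$$\Phi(\lambda)=\iint_{\{G>\lambda\}}G^p\dd z .$$

\subsection{Counting the defects}\label{sec:counting}

\begin{lemma}\label{lem:count}
Let $\lambda\ge\Lambda/k_o$. Let $\Gamma_i$ be countably many pairwise disjoint graphs of continuous functions on Borel sets $\cN_i$, and let $k_i\in2^\Z$. Suppose that $(k_i,z)$ is a $(\lambda,\sigma)$-defect for every $z\in\Gamma_i$. Then
$$
\sum_ik_i^2|\cN_i|\le cM\sigma^\gamma\bigg[\sum_{j=0}^\infty2^{-j\gamma/2}\,\Phi\big(c^{-1}4^{-j}\lambda\big)+\Big(\frac\Lambda\lambda\Big)^\gamma\iint|F|^p\bigg].
$$
\end{lemma}

\begin{proof}
\emph{Step 1: Extending the paraboloid.} Fix a defect $(k,z)$. Let
$$\theta=\tfrac12\min\{\gamma,\omega\},\qquad\eps(R)=\eps_2\min\Big\{\frac{\lambda R}k,\frac k{\lambda R}\Big\}^\theta,$$
where $\eps_2\le\eps_1$ is small. We run through the radii $R=2^jR_o$, $j\ge0$, and stop at the first one for which
$$\text{(I)}\quad e_{k,R}(z)>\eps(R)\qquad\text{or}\qquad\text{(II)}\quad2R>k/\Lambda .$$
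We claim that at all radii up to and including the final one,
\begin{equation}\label{eq:ascent}
(k,R)\text{ is admissible},\qquad P_{k,R}(z)\subset E,\qquad\fint_{Z_{k,R}(z)}|u-U|\le\frac k4 .
\end{equation}
For $R_o$ this follows from (D1), (D2) and \eqref{eq:auto}. Suppose that \eqref{eq:ascent} holds at a radius $R$ where we do not stop. Then Lemma~\ref{lem:chain}(i) shows that $P_{k,2R}(z)\subset E$. By Lemma~\ref{lem:chain}(ii), the mean of $|u-U|$ increases by at most $ck\,\eps(R)^\varsigma$ when we pass to $2R$. The sum of all these increments is at most $ck\eps_2^\varsigma\le k/8$ for small $\eps_2$. Admissibility of $(k,2R)$ follows from \eqref{eq:auto} and the failure of (II). This proves the claim.

Let $R$ be the final radius, and choose $\mu\in2^\Z$ with $k/\mu\le R<2k/\mu$. If (I) holds and $R\le k/\lambda$, then (D3) forces $\lambda R/k\ge c^{-1}$. If (II) holds, then $\mu<4\Lambda$. In all cases
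$$\Lambda\le\mu\le c\lambda\quad\text{and}\quad\eps(R)\ge c^{-1}(\mu/\lambda)^\theta.$$
Since $R_o\le\min\{2k/\mu,\,k/(k_o\lambda)\}$, conditions (D2) and \eqref{eq:ascent} give
\begin{equation}\label{eq:isvertex}
z\in\cV_{k,k/\mu}(\kappa_\mu),\qquad\kappa_\mu:=\min\Big\{\frac12,\frac{\sigma\mu}{k_o\lambda}\Big\}.
\end{equation}

\emph{Step 2: Applying the contact condition.} For $k,\mu\in2^\Z$, fix a cover of $\R^{n+1}$ with bounded overlap by translates $Q$ of $Q_{k,k/\mu}=Q^{(\mu)}_{k/\mu}$. Let $\mathcal F_\mu$ be the set of pairs $(k,Q)$ such that $Q$ contains the point $z$ of a defect $(k,z)$ to which Step 1 assigns the number $\mu$.

Suppose that $(x,t)$ and $(x,t')$ lie in $\cV_{k,\rho}(\frac12)$, with $t<t'$. The touching point of the first does not lie in $P_{k,\rho}(x,t')$, so $t'-t\ge\frac12k^{2-p}\rho^p$. Hence each vertical line meets $\cV_{k,k/\mu}(\kappa_\mu)\cap Q$ in at most four points. As the graphs are disjoint, \eqref{eq:isvertex} and \eqref{eq:contact} give
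\begin{equation}\label{eq:count1}
\begin{aligned}
\sum_ik_i^2|\cN_i|&\le4\sum_\mu\sum_{(k,Q)\in\mathcal F_\mu}k^2\big|\pi\big(\cV_{k,k/\mu}(\kappa_\mu)\cap Q\big)\big|\\
&\le cM\sigma^\gamma\sum_\mu\Big(\frac\mu\lambda\Big)^\gamma\sum_{(k,Q)\in\mathcal F_\mu}\mu^p|Q| .
\end{aligned}
\end{equation}

\emph{Step 3: Packing.} Fix $\mu$. For each $(k,Q)\in\mathcal F_\mu$, select one corresponding defect, with final radius $R$, and put
$$\Sigma_{k,Q}=Z_{k,R}(z)\cap\big\{\tfrac k2\le|u|\le3k\big\}.$$
By \eqref{eq:ascent}, $|\Sigma_{k,Q}|\ge\frac12|Z_{k,R}(z)|\ge c^{-1}|Q|$. These sets have bounded overlap. Indeed, the value of $|u|$ leaves at most three choices for $k$, and $\Sigma_{k,Q}$ lies in a fixed multiple of $Q$. Let $\mathcal M_\mu$ be the centered maximal operator with respect to the cylinders $Q_r^{(\mu)}$.

If the selected defect stops by (I), then $\mathcal M_\mu(G^p)\ge c^{-1}(\mu/\lambda)^\theta\mu^p$ on $\Sigma_{k,Q}$. We use the weak type inequality in the form $|\{\mathcal M_\mu(G^p)>2s^p\}|\le cs^{-p}\Phi(s)$. It shows that the sum of $\mu^p|Q|$ over these pairs is at most
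\begin{equation}\label{eq:count2}
c\,(\lambda/\mu)^\theta\,\Phi\big(c^{-1}(\mu/\lambda)^{\theta/p}\mu\big).
\end{equation}

The remaining pairs occur only if $\mu<4\Lambda$. Let $\mathfrak m=G^p\dd z+\nu$. We rescale by $(k,R)$ at $z$, so that the touching point lies in $K\cap\overline W_1$. Since $\fint_{Z_{k,R}(z)}|u|\ge\frac34k$, Lemma~\ref{lem:loss} implies $\mathfrak m(Q_{k,bR}(z))\ge c^{-1}k^2R^n$. Thus $\mathcal M_\mu\mathfrak m\ge c^{-1}\mu^p$ on $\Sigma_{k,Q}$. By the weak type inequality and \eqref{eq:energy}, the sum of $\mu^p|Q|$ over these pairs is at most $c\iint|F|^p$.

We insert this bound and \eqref{eq:count2} into \eqref{eq:count1}, and index the numbers $\mu\le c\lambda$ so that $\mu\approx2^{-j}\lambda$. Since $\theta\le\gamma/2$ and $\Phi$ is nonincreasing, the lemma follows.
\end{proof}

\subsection{Estimates on super-level sets}\label{sec:level}
Let $\lambda\ge\Lambda/k_o$. For a.e.\ $z_o\in\{G>\lambda\}$, the mean of $G^p$ over $Q^{(\lambda)}_r(z_o)$ exceeds $\lambda^p$ for small $r$. It tends to zero as $r\to\infty$, uniformly in $z_o$. So there is a radius $\rho$ that satisfies \eqref{eq:stop}, and these radii are bounded. Vitali's lemma provides pairwise disjoint cylinders $Q_i=Q^{(\lambda)}_{L\rho_i}(z_i)$ such that the cylinders $Q^{(\lambda)}_{5L\rho_i}(z_i)$ cover almost all of $\{G>\lambda\}$. By \eqref{eq:stop},
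$$\Phi(\lambda)\le c\sum_i\lambda^p|Q_i| .$$
We apply Proposition~\ref{prop:alternative} to each cylinder. In case (A),
$$\frac\eta2\lambda^p|Q_i|\le\lambda^{p-1}\iint_{Q_i\cap\{G>\eta\lambda/4\}}G+\iint_{Q_i\cap\{|F|>\eta\lambda/4\}}|F|^p .$$
In case (B), $\lambda^p|Q_i|\le ck_i^2|\cN_i|$, and the graphs $\Gamma_i\subset Q_i$ are disjoint. Hence Lemma~\ref{lem:count} gives
\begin{align*}
\Phi(\lambda)&\le c(\eta)\lambda^{p-1}\iint_{\{G>\eta\lambda/4\}}G+c(\eta)\iint_{\{|F|>\eta\lambda/4\}}|F|^p\\
&\quad+cM\sigma^\gamma\bigg[\sum_{j=0}^\infty2^{-j\gamma/2}\Phi\big(c^{-1}4^{-j}\lambda\big)+\Big(\frac\Lambda\lambda\Big)^\gamma\iint|F|^p\bigg].
\end{align*}
For $0<\eps\le\gamma/8$ and $\lambda_*>\Lambda/k_o$, consider the finite quantity
$$J=\int_0^{\lambda_*}\lambda^{\eps-1}\Phi(\lambda)\dd\lambda=\frac1\eps\iint G^p\min\{G,\lambda_*\}^\eps .$$
We have $\int_0^{\lambda_*}\lambda^{\eps-1}\Phi(s\lambda)\dd\lambda\le s^{-\eps}J$ for $0<s\le1$. By Fubini's theorem,
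$$\int_0^{\lambda_*}\lambda^{p+\eps-2}\iint_{\{G>\eta\lambda/4\}}G\dd z\dd\lambda\le c(\eta)\iint G\min\{G,\lambda_*\}^{p-1+\eps}\le c(\eta)\,\eps J .$$
We multiply the estimate for $\Phi(\lambda)$ by $\lambda^{\eps-1}$ and integrate over $(\Lambda/k_o,\lambda_*)$. On $(0,\Lambda/k_o)$ we use \eqref{eq:energy}. The result is
$$J\le\big(c(\eta)\eps+cM\sigma^\gamma\big)J+\frac{c(\eta)}\eps\iint|F|^{p+\eps}+\frac{cM}\eps\Lambda^\eps\iint|F|^p .$$
First choose $\sigma$ with $cM\sigma^\gamma\le\frac14$, which determines $\eta$. Then choose $\eps_o\le\gamma/8$ with $c(\eta)\eps_o\le\frac14$. We absorb $J$, multiply by $\eps$, and let $\lambda_*\to\infty$. This proves Theorem~\ref{thm:quant}. \qed

\subsection{Necessity of the contact condition}\label{sec:necessity}
Assume (c). In this section constants may depend on the exponent $q$ and on the constant in (c). By Remark~\ref{rem:parameters}, it suffices to prove \eqref{eq:contact} for $\Lambda=1$ and a small $\cE=\cE(n,p)\le1$. Let
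$$\mathsf g(\kappa)=\sup\rho^{-n}\big|\pi\big(\cV_{k,\rho}(\kappa)\cap Q_{k,\rho}(z_o)\big)\big|\le|B_1|,\qquad\kappa>0,$$
where the supremum is over all admissible pairs and all centers. Let $m$ be a large integer, and let $\kappa\le\kappa_o:=2^{-2m-8}$.

We rescale by an admissible pair $(k,\rho)$, and cover $Q_{1,1}$ by $c$ translates of $Q_{1,1/8}$. After a translation, it remains to estimate the projection of
$$V=\cV_{1,1}(\kappa)\cap Q_{1,1/8}(0).$$
We may assume $V\neq\varnothing$. As $k/\rho\ge1$, the estimate \eqref{eq:main} still holds after rescaling, for all bounded $F$ with $\cE\iint|F|^p\le1$.

\emph{Step 1: A sawtooth function.} For $(x,t),(x',t')\in V$, the touching point of either one does not lie in the paraboloid of the other. Therefore
\begin{equation}\label{eq:flat}
|t-t'|\le(|x-x'|+\kappa)^p .
\end{equation}
Choose a maximal subset of $V$ whose points have mutual spatial distances at least $\kappa$. It is the graph of a function $f$ on a finite set $\cC$, and $|f(x)-f(x')|\le2^p|x-x'|^p$. Let $\phi_h$ be given by Lemma~\ref{lem:saw}, with $a=2^p$ and $h=R_*^p/16$. Here $R_*=2^{-j}$ with $m\le j<2m$ will be chosen below.

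The closure of $\{\phi_h>0\}\cap\{t\ge-\frac12\}$ is compact and lies in the union of the paraboloids $P_{1,1}(x,f(x))$, $x\in\cC$. So it is contained in $E$, and also in $B_1\times[-\frac12,\frac18]$. Moreover,
\begin{equation}\label{eq:phi-one}
\phi_h=1\quad\text{on }Z_{1,R_*}(z)\text{ for every }z\in V .
\end{equation}
To see this, let $z=(x,t)$ and choose $x'\in\cC$ with $|x-x'|<\kappa\le R_*/256$. If $(y,s)\in Z_{1,R_*}(z)$, then $d(y)\le|y-x'|\le R_*/128$. By \eqref{eq:flat},
$$\tilde f(y)-2h-a\,d(y)^p\ge t-\big(1+2^{2p+1}+2^p\big)\Big(\frac{R_*}{128}\Big)^p-\frac{R_*^p}8\ge t-\frac{R_*^p}4>s .$$

By \eqref{eq:saw}, we have $\iint_{B_1\times\R}|D\phi_h|^p\le c$ and
$$R_*^{q-p}\int_\R|D\phi_h(x,t)|^q\dd t\le c\min\Big\{\Big(\frac{d(x)}{R_*}\Big)^{q(p-1)},\Big(\frac{R_*}{d(x)}\Big)^{q-p}\Big\}.$$
The sum of the right-hand side over all dyadic $R_*$ is at most $c$. Hence one of the $m$ permitted values of $R_*$ satisfies
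\begin{equation}\label{eq:pigeon}
1+\iint_{B_1\times\R}|D\phi_h|^q\le\frac cm\,R_*^{p-q}.
\end{equation}

\emph{Step 2: A test solution.} Let $\psi(t)$ be smooth and nondecreasing, with $\psi=0$ for $t\le-\frac12$ and $\psi=1$ for $t\ge-\frac14$. Let $\xi_1\in C_0^\infty(B_2)$ with $\xi_1\ge\chi_{B_1}$, and put $\xi_2(x)=\xi_1(x-4e_1)$. Then $\xi_1-\xi_2=\Div\Xi$ for some $\Xi\in C_0^\infty(\R^n,\R^n)$. The function $w=\psi(\phi_h-\xi_2)$ satisfies $\{w>0\}\Subset E$ and
$$\partial_tw\le\psi'(\phi_h-\xi_2)\le\Div(\psi'\Xi).$$
Define $F$ by $|F|^{p-2}F=\psi'\Xi-|Dw|^{p-2}Dw$ in $E\cap\{t<1\}$, and by zero elsewhere. Then $w$ is a subsolution of the model equation in $E\cap\{t<1\}$. The field $F$ is bounded and $\iint|F|^p\le c(n,p)$; this fixes $\cE$.

Let $u$ be the solution from Lemma~\ref{lem:existence}. By \eqref{eq:phi-one}, \eqref{eq:main} and \eqref{eq:pigeon},
\begin{equation}\label{eq:test}
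u\ge1\ \text{ on }Z_{1,R_*}(z)\text{ for all }z\in V,\qquad\iint G^q\le\frac cm\,R_*^{p-q}.
\end{equation}

\emph{Step 3: Every near miss forces a large gradient.} Let $\gamma_1=\frac{q-p}2$ and $\theta=p\gamma_1/q$, and let $\eps_3\le\eps_1$ be small. We claim that for every $z\in V$ there is $R=2^{-j}R_*$, $j\ge0$, with
$$e_{1,R}(z)>\eps_3(R/R_*)^\theta .$$
Otherwise, Lemma~\ref{lem:chain}(ii) and \eqref{eq:test} give $\fint_{Z_{1,R}(z)}|u|\ge1-c\eps_3^\varsigma\ge\frac12$ for all these radii. But the touching point of $z$ has spatial distance $r\in(0,\kappa]$ from $z$. Choosing $R$ with $R\le r\le2R$, we obtain a contradiction with Lemma~\ref{lem:chain}(i). This proves the claim.

By H\"older's inequality, the radius in the claim satisfies
$$\iint_{Q_{1,bR}(z)}G^q\ge c^{-1}R^{n+p-q}e_{1,R}(z)^{q/p}\ge c^{-1}R_*^{p-q}R^n(R_*/R)^{\gamma_1}.$$
Vitali's lemma and \eqref{eq:test} now provide cylinders $Q_{1,r_i}(z_i)$ that cover $V$, with
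$$r_i\le5bR_*\le\tfrac12\qquad\text{and}\qquad\sum_ir_i^n(R_*/r_i)^{\gamma_1}\le\frac cm .$$

\emph{Step 4: Induction on scales.} The pairs $(1,r_i)$ are admissible, and $\cV_{1,1}(\kappa)\subset\cV_{1,r_i}(\kappa/r_i)$. Thus $|\pi(V)|\le\sum_ir_i^n\,\mathsf g(\kappa/r_i)$. For $0<\gamma\le\min\{\gamma_1,1\}$ we have
$$\sum_ir_i^{n-\gamma}\le\frac cm\,R_*^{-\gamma}\le\frac cm\,2^{2m\gamma}.$$
Summing over the translates and taking the supremum, we arrive at
$$\kappa^{-\gamma}\mathsf g(\kappa)\le\frac{c\,2^{2m\gamma}}m\,\sup_{\kappa'\ge2\kappa}(\kappa')^{-\gamma}\mathsf g(\kappa')\quad\text{for }\kappa\le\kappa_o,$$
where $c$ does not depend on $m$ or $\gamma$. Choose $m\ge2c$, and then $\gamma=\min\{\gamma_1,\frac1{2m}\}$. The factor in front of the supremum is then at most $1$. By induction over dyadic ranges of $\kappa$, we get $\mathsf g(\kappa)\le|B_1|(\kappa/\kappa_o)^\gamma$ for all $\kappa>0$. This is the contact condition, and the proof of Theorem~\ref{thm:main} is complete. \qed

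\begin{remark}\label{rem:linear}
Let $p=2$, and suppose only that for some $q>2$ every weak solution of the scalar model equation with $F\in L^q$ has $Du\in L^q$. The approximations in Lemma~\ref{lem:existence} depend linearly on $F$. By separability, one subsequence converges weakly for all $F\in L^2$, and this defines a bounded linear solution operator. By the closed graph theorem, these solutions satisfy \eqref{eq:main}. They are the only solutions needed in Section~\ref{sec:necessity}, so the contact condition follows.
\end{remark}

\section{Proof of Corollary \ref{cor:examples}}\label{sec:examples}

Let $\Lambda=\cE=1$. Every admissible pair satisfies $\rho\le1$ and
\begin{equation}\label{eq:aspect}
k^{2-p}\rho^p\le\rho^{1/\beta_*}.
\end{equation}
Equality holds for $k=\rho$ if $p\ge2$, and for $k=\rho^{-n/2}$ if $p<2$. The domains in (ii) and (iii) satisfy an exterior corkscrew condition, so they are thick.

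\subsection{One-sided H\"older conditions}
By \eqref{eq:aspect}, the hypothesis of (i) keeps its constant $M_o$ when we rescale by an admissible pair. It gives the second case of (T2). Let $z=(x,t)\in\cV_{1,1}(\kappa)$ have the touching point $(y,s)$. For $0<\ell\le\frac12$ and small $\kappa$, there is a point
\begin{equation}\label{eq:earlier}
(y',s-\ell)\in K\quad\text{with}\quad|y'-x|\le M_o\ell^{\beta_*}+\kappa .
\end{equation}
If $p\ne2$, then $\beta_*>\frac1p$. Fix $\ell$ with $M_o\ell^{\beta_*}<\frac12\ell^{1/p}$. For $\kappa<\frac12\ell^{1/p}$, the point \eqref{eq:earlier} would lie in $P_{1,1}(z)$. So $\cV_{1,1}(\kappa)$ is empty for small $\kappa$, and \eqref{eq:contact} holds.

Now let $p=2$, and let $V$ be as in Section~\ref{sec:necessity}. Let $z\in V$ and $\kappa/\eps\le r\le\frac12$, where $\eps=\eps(M_o)$ is small. Take $y'$ from \eqref{eq:earlier} with $\ell=r^2$. Suppose that every ball of radius $\eps r$ centered on the segment $[x,y']$ meets $\pi(V)$. Applying \eqref{eq:flat} along a chain of at most $(M_o+2)/\eps$ such balls, we find $(x'',t'')\in V$ with
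$$|x''-y'|<\eps r\quad\text{and}\quad t''\ge t-16(M_o+2)\eps r^2.$$
Then $(y',s-r^2)\in P_{1,1}(x'',t'')$, which is impossible. Hence $\pi(V)$ is uniformly porous at all scales between $\kappa/\eps$ and $\frac12$. Removing a fixed proportion of the cubes at each of these scales gives $|\pi(V)|\le M\kappa^\gamma$. This proves (i).

\subsection{Absolutely continuous motions}
If $\mathsf R\in C^{0,\beta_*}$, then (i) applies. Otherwise there is a sequence of pairs $t_1<t_2$ such that, with $\rho=\frac14(\mathsf R(t_1)-\mathsf R(t_2))$, we have $(t_2-t_1)/\rho^{1/\beta_*}\to0$. Along this sequence $\rho\to0$, and $t_1$ stays away from $0$. Choose $k$ with equality in \eqref{eq:aspect}, and put
$$a=k^{2-p},\qquad\kappa^p=\frac{t_2-t_1}{a\rho^p}\to0 .$$
For $\mathsf R(t_2)+\rho<|x|<\mathsf R(t_1)-\rho$, let
$$f(x)=\min\big\{s+a|x-y|^p:(y,s)\in K,\ s\ge t_1\big\}\in(t_1,t_2].$$
Then $P_{k,\rho}(x,f(x))\subset E$, and every minimizer satisfies $|y-x|\le\kappa\rho$.

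If $y=x$ is a minimizer, then $\mathsf R(f(x))=|x|$ and $\mathsf R(f(x)-h)\ge|x|+(h/a)^{1/p}$ for small $h>0$. So $\mathsf R$ is not differentiable at $f(x)$. Since $\mathsf R$ maps null sets to null sets, this happens only for a null set of points $x$. Therefore $(x,f(x))\in\cV_{k,\rho}(\kappa)$ for a.e.\ $x$ in the annulus, which contains a ball of radius $\rho$. Thus \eqref{eq:contact} fails, and (ii) follows from Theorem~\ref{thm:main}.

\subsection{Cantor staircases}
Let $\mathsf R(t)=2-\mathsf c(t-1)$, let $(k,\rho)$ be admissible, and put $a=k^{2-p}$. Let $(x,t)\in\cV_{k,\rho}(\kappa)$ with $\kappa\le\frac14$, and let $r\le\kappa\rho$ be the spatial distance to its touching point. Then
$$\mathsf R(t-a\ell^p)\ge|x|+\ell\quad\text{for }0<\ell<\rho,\quad\text{with equality for }\ell=r .$$
Taking $\ell=\rho/2$ and using $\mathsf c\in C^{0,d}$, we find $a\rho^p\ge c^{-1}\rho^{1/d}$. Taking $\ell=r/2$, we see that $\mathsf R$ stays in $J=[|x|,|x|+r]$ during a time interval of length at least $ar^p/2$.

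Let $m\ge0$ be minimal such that $J$ meets $2^{-m}\Z$. By the construction of the Cantor function, $|\mathsf R^{-1}(J)|\le c\,2^{-m/d}$. Hence $ar^p\le c\,2^{-m/d}$, and
$$\dist\big(|x|,2^{-m}\Z\big)\le r\le\rho\min\big\{\kappa,\,c\,(2^{-m}/\rho)^{1/(pd)}\big\}.$$
In a ball of radius $\rho$, the generations with $2^{-m}\ge\rho$ together account for measure at most $c\kappa\rho^n$. The others account for at most
$$c\rho^n\sum_{i=0}^\infty2^i\min\big\{\kappa,2^{-i/(pd)}\big\}\le c\,\kappa^{1-pd}\rho^n .$$
So \eqref{eq:contact} holds with $\gamma=1-pd$. This proves (iii). \qed

\end{document}
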